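\documentclass[twocolumn,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Persistence of coherence revivals in a Bose-Fermi chain at finite tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Collapses and revivals of bosonic coherence in the presence of mobile fermionic impurities are studied in a Hubbard chain of arbitrary length, with the tunneling $t$ kept finite. We prove that after a quench from a condensate the coherence is governed by the resonant part of the tunneling, uniformly in the chain length, for times up to $U_{BB}/t^2$ apart from logarithms. This window of about $(U_{BB}/t)^2$ revivals is optimal. Within it the revivals are not irreversibly damped, even in an infinite chain. As $t/U_{BB}\to0$, the zero-tunneling pattern recurs to any accuracy at every filling $\bar n$, and the deviation from it never exceeds $O(\bar n^{-1/2})$. The results hold at every ratio $U_{BF}/U_{BB}$ for polarized impurities, and outside a discrete set of couplings for unpolarized ones. Closed formulas for the double well show that the revival peaks are strongly modulated at integer $U_{BF}/U_{BB}$ and depend on the fermion-fermion interaction.
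\end{abstract}
\maketitle

\section{introduction}
When the optical lattice holding a condensate is suddenly made deep, the phase coherence collapses and revives periodically\cite{Greiner}. Fermionic impurities leave a clear mark on this signal. Will \emph{et al.}\cite{Will} observed that the odd revivals are suppressed when the ratio $U_{BF}/U_{BB}$ of the boson-fermion and boson-boson interactions is a half-integer. Lu, Zhang, Feng and Yang\cite{Lu} studied ten bosons in a double well. They found the same suppression, almost no impurity effect at integer ratios, and no dependence on the fermion-fermion interaction $U_{FF}$. Both works explain the pattern by setting the tunneling $t$ to zero.

This explanation is justified only for times $\tau\ll1/t$. For pure bosons, the damping due to tunneling has been treated in second-order perturbation theory\cite{Fischer}, and the shift of the revival time by numerical and mean-field methods\cite{Wolf}. Simulations at unit filling show the oscillations relaxing on the scale $1/t$\cite{Kollath}. On the other hand, De Roeck and Huveneers\cite{DRH} proved that large occupation differences freeze sites of a bosonic chain if only energy-conserving hops are retained. They also argued that the neglected processes eventually undo the freezing. Related slow dynamics has been proved for thermal states at high density\cite{Bols} and observed for density waves\cite{Honda}. General error bounds for such constrained models assume bounded interactions. In one dimension they grow as $(t/U_{BB})(t\tau)^2$\cite{Gong}, so they stop at $t\tau\sim(U_{BB}/t)^{1/2}$.

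Here we determine the fate of the revivals for any chain length, any impurity state and unbounded boson occupations. The freezing argument of Ref.~[\onlinecite{DRH}] is extended to mixtures. Our main step is to show that the frozen bonds remain abundant under the \emph{full} Hamiltonian. This gives an error that is linear in time and reaches $t\tau\sim U_{BB}/t$ up to logarithms. We deduce that the revival pattern of Refs.~[\onlinecite{Will,Lu}] keeps recurring, and we find the sharp order of the deviations from it.

Section II defines the model. Section III states and proves the results for polarized impurities, and Sec.~IV treats unpolarized ones. Section V is a summary.

\section{model}
On an open chain of $L\ge2$ sites we take $H=H_0+V$, with
\begin{align}
H_0&=\sum_j\Big[\tfrac12U_{BB}n_j(n_j-1)+U_{BF}n_jm_j\Big],\\
V&=-\sum_j\big(t_Bb_j^\dag b_{j+1}+t_Ff_j^\dag f_{j+1}+\mathrm{H.c.}\big).
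\end{align}
Here $n_j$ and $m_j$ count bosons and fermions. We set $\hbar=1$ and $t=\max(|t_B|,|t_F|)=1$, and write
\begin{equation}
\epsilon=1/U_{BB}>0,\qquad r=U_{BF}/U_{BB}.
\end{equation}
We assume $r\neq0$, since $r=0$ is equivalent to having no impurities. The initial state is $|\Psi\rangle=|\Psi_N\rangle|\phi\rangle$, where
\begin{equation}
|\Psi_N\rangle=\frac1{\sqrt{N!}}\Big(\frac1{\sqrt L}\sum_jb_j^\dag\Big)^N|0\rangle
\end{equation}
and $|\phi\rangle$ is any fermionic state, possibly the vacuum. The filling is $\bar n=N/L$. The positive constants $C$ and $c$ may change from line to line. They depend only on $r$ and on a fixed interval $[n_-,n_+]\subset(0,\infty)$ containing $\bar n$.

For two sites $x\ne y$, the coherence at time $\tau\ge0$ is
\begin{equation}
G(\tau)=\langle A\rangle_\tau/\bar n,\qquad A=b_x^\dag b_y .
\end{equation}
For a reflection-symmetric state of the double well, $|G|$ is the coherence degree $\alpha$ of Ref.~[\onlinecite{Lu}]. The zero-momentum fraction is $L^{-1}+L^{-2}\sum_{x\ne y}G$, so it inherits every bound that is uniform in $x$ and $y$.

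Without tunneling, $A$ evolves into
\begin{equation}
A_0(\tau)=b_x^\dag e^{i\tau[U_{BB}(n_x-n_y)+U_{BF}(m_x-m_y)]}b_y .\label{A0}
\end{equation}
Since $b_y|\Psi_N\rangle=\sqrt{\bar n}|\Psi_{N-1}\rangle$, the coherence is then
\begin{align}
G^0(\tau)={}&\Big[1-\frac2L(1-\cos U_{BB}\tau)\Big]^{N-1}\nonumber\\
&\times\langle\phi|e^{iU_{BF}\tau(m_x-m_y)}|\phi\rangle .\label{G0}
\end{align}
This is the known pattern\cite{Will,Lu,Schach}. The revival period is $2\pi\epsilon$, or $\pi\epsilon$ for $L=2$. The second factor produces the distinction between integer and half-integer $r$.

A \emph{configuration} $\eta$ is a Fock basis state, and $E_\eta$ is its eigenvalue of $H_0$. A \emph{hop} moves one atom to a neighboring site. A hop from $j$ to $i$ changes $E_\eta$ by
\begin{align}
\Delta_B&=U_{BB}[\,n_i-n_j+1+r(m_i-m_j)\,],\label{dB}\\
\Delta_F&=U_{BF}(n_i-n_j),\label{dF}
\end{align}
for a boson and a fermion, respectively. The hop is \emph{resonant} if this change vanishes. Otherwise the change is at least $c/\epsilon$ in modulus.

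Let $K$ be $V$ with the matrix elements of all nonresonant hops deleted, so that $[H_0,K]=0$. Evolution with $H_0+K$ gives the coherence
\begin{equation}
G^K(\tau)=\frac{\langle B(\tau)\rangle_0}{\bar n},\quad B(\tau)=e^{iK\tau}A_0(\tau)e^{-iK\tau}.
\end{equation}
The operator $K$ does not depend on $\epsilon$. It determines the slow envelope of the fast revivals.

\section{Polarized fermionic impurities}
Our first result controls the exact dynamics.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\delta=\epsilon(1+\tau)\ln^5(1/\epsilon)$. If $\epsilon\le c$ and $\delta\le1$, then for all $L$, $x$, $y$ and $\phi$,}
\begin{equation}
|G(\tau)-G^K(\tau)|\le C\delta .
\end{equation}

The second describes the envelope at all times.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) For every $\theta>0$ there is a $T$ such that each time interval of length $T$ contains a subinterval of length $1/T$ on which $|G^K-G^0|\le\theta$. Both $T$ and the subintervals can be chosen independently of $\epsilon$, $L$, $x$, $y$, $\phi$ and $\bar n\in[n_-,n_+]$.}

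\emph{(b) There is a $C_0$, depending only on $r$, such that for all $\bar n\ge1$ and all $\tau$,}
\begin{equation}
|G^K(\tau)-G^0(\tau)|\le C_0\,\bar n^{-1/2}.
\end{equation}

The error $C\delta$ is small as long as the number of revivals is much less than $\epsilon^{-2}/\ln^5(1/\epsilon)$. Throughout this window the exact coherence stays within $C_0\bar n^{-1/2}+C\delta$ of Eq.~(\ref{G0}). It also returns to within $\theta+C\delta$ of Eq.~(\ref{G0}) in every interval of length $T$, each time for a number of revivals proportional to $1/\epsilon$. These recurrences are not a finite-size effect, since $T$ is independent of $L$.

\subsection{Walls}
Define the \emph{heights} $h_j=n_j+rm_j$ and put $\Gamma=\max(1,|r|)$. Bond $j$ joins the sites $j$ and $j+1$, and its \emph{gap} is $|h_j-h_{j+1}|$. By Eqs.~(\ref{dB}) and (\ref{dF}), a resonant hop from $j$ to $i$ requires $h_j=h_i+1$ for a boson and $h_j=h_i+r$ for a fermion. In both cases it exchanges the two heights. We need only the following weaker property.

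\medskip\noindent(E) \emph{A resonant hop crosses a bond of gap at most $\Gamma$, and it either exchanges the two heights or leaves them unchanged.}
\medskip

In view of Sec.~IV, the arguments below allow $0\le m_j\le2$.

Two height sequences are \emph{equivalent} if they are related by exchanges across bonds of gap at most $\Gamma$. We distinguish three kinds of bonds. A \emph{wall} has gap greater than $3\Gamma$. A \emph{barrier} is a wall in every equivalent sequence, so the set of barriers is conserved by $K$. A \emph{cliff} has $|n_j-n_{j+1}|>7\Gamma$. Part (i) of the next lemma adapts the argument of Ref.~[\onlinecite{DRH}].

\medskip\noindent\textbf{Lemma 1.} \emph{(i) No succession of exchanges crosses a bond that is initially a wall, and its gap changes by at most $2\Gamma$. In particular, every cliff is a barrier.}

\emph{(ii) Consider any hop across bond $j$, resonant or not. Let $j_+$ be the first wall to the right of bond $j+1$, and $j_-$ the first wall to the left of bond $j-1$, if they exist. Only the bonds $j$, $j\pm1$ and $j_\pm$ can become or cease to be barriers.}

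\emph{Proof.} (i) Two entries of the sequence can reverse their order only if they differ by at most $\Gamma$. Let bond $j$ be a wall that has not yet been crossed. The entry at site $j$ is the original one or has overtaken it, so it lies within $\Gamma$ of the original value. The same holds at site $j+1$. The gap therefore still exceeds $\Gamma$, and the next exchange cannot cross the bond either. A cliff has gap greater than $5\Gamma$, so it always remains a wall.

(ii) The hop changes only the gaps of the bonds $j$ and $j\pm1$. The other bonds between $j_-$ and $j_+$ are walls neither before nor after it. By (i), exchanges on the two sides of a wall are independent. The barriers beyond $j_\pm$ are thus determined by heights that the hop does not change. $\square$
\medskip

For an integer $\ell\ge3$, let $Y$ be the set of sites within distance $3\ell$ of $x$ or $y$. Let $K_Y$ be the part of $K$ inside $Y$, and put $B_Y=e^{iK_Y\tau}A_0e^{-iK_Y\tau}$. This operator acts only on $Y$.

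\medskip\noindent\textbf{Lemma 2.} \emph{If every run of $\ell$ consecutive bonds inside $Y$ contains a barrier of $\eta$, then $B(\tau)|\eta\rangle=B_Y(\tau)|\eta\rangle$ for all $\tau$.}

\emph{Proof.} On either side of $x$, within distance $3\ell$, there is a chain end or a run of $\ell$ bonds touching neither $x$ nor $y$. In the latter case choose a barrier in that run. Do the same for $y$, and let $Y'\subset Y$ be the union of the two enclosed intervals. The chosen bonds remain walls under $e^{-iK\tau}$, and $A_0$ does not change their gaps. By Lemma 1, neither exponential in $B$ produces a hop across them. The hops outside $Y'$ then commute with the other factors and cancel. Hence $B|\eta\rangle=B_{Y'}|\eta\rangle$, and the same argument applies to $B_Y$. $\square$
\medskip

Let $Z_I$ be the number of cliffs in a run $I$ of $\ell$ bonds. The initial state satisfies
\begin{equation}
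\langle e^{n_j}\rangle_0\le C,\qquad \langle e^{-Z_I}\rangle_0\le Ce^{-c\ell}.\label{tails}
\end{equation}
The first bound holds because $n_j$ is binomial with mean $\bar n$.

For the second, view the $n_j$ as independent Poisson variables of mean $\bar n$, conditioned on having sum $N$. The condition has probability at least $1/(e\sqrt N)$, and a Poisson variable of mean $\lambda$ takes no value with probability above $\lambda^{-1/2}$. The joint distribution on at most $L/2$ sites is therefore at most $e\sqrt2<4$ times the unconditioned one. Choose $\lfloor\ell/4\rfloor$ disjoint bonds in $I$. Without the conditioning, they are cliffs independently. The probability of a cliff is positive and continuous in $\bar n$, and it tends to 1 as $\bar n\to\infty$. This proves the second bound, with constants independent of $n_+$.

\subsection{Proof of Theorem 1}
Let $S$ be the first-order Schrieffer-Wolff generator\cite{SW}. Its matrix elements are $V_{\eta'\eta}/(E_{\eta'}-E_\eta)$ for nonresonant hops and zero otherwise. It is an anti-Hermitian sum of bond terms, with
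\begin{equation}
[H_0,S]=V-K,\qquad |S_{\eta'\eta}|\le C\epsilon|V_{\eta'\eta}| .
\end{equation}
Write $B=B(\tau-\tau')$. The Jacobi identity gives, for the exact evolution,
\begin{align}
\frac{d}{d\tau'}\langle B-O_1\rangle_{\tau'}&=-i\langle O_2\rangle_{\tau'},\label{identity}\\
O_1&=[S,B],\nonumber\\
O_2&=[[K,S],B]+[V-K,[S,B]].\nonumber
\end{align}
The quantity $\langle B\rangle_{\tau'}$ equals $\bar nG^K(\tau)$ at $\tau'=0$ and $\bar nG(\tau)$ at $\tau'=\tau$. The norms of $A$, $V$, $K$ and $S/\epsilon$ are at most $C(N+L)$. Hence
\begin{equation}
|G-G^K|\le C\epsilon(1+\tau)(N+L)^3.\label{crude}
\end{equation}
This bound does not use property (E). We remove its dependence on the size in three steps. We shall use the fact that a Hermitian or anti-Hermitian operator $O$ obeys
\begin{equation}
|\langle O\rangle|\le\sum_\eta \mathrm{Prob}(\eta)\sum_{\eta'}|O_{\eta'\eta}|\label{schur}
\end{equation}
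in any state.

\medskip\emph{Step 1: Reduction to polynomial length.} We follow the usual strategy for lattice bosons, which is to bound particle transport and then truncate\cite{Schuch,Kuwahara}. Let $X$ be the set of sites within distance $\epsilon^{-4}$ of $x$ or $y$. We claim that deleting all hops not inside $X$ changes $G$ and $G^K$ by $O(\epsilon)$. Note that $\tau\le1/\epsilon$.

Put $M=1+\sum_je^{-\epsilon|i-j|}n_j$. A boson hop across bond $j$ has amplitude at most $n_j+n_{j+1}$ and changes $M$ by at most $C\epsilon e^{-\epsilon|i-j|}$. By Eq.~(\ref{schur}), $|d\langle M^s\rangle/d\tau|\le C_s\epsilon\langle M^s\rangle$ for every positive integer $s$. With Eq.~(\ref{tails}) this gives
\begin{equation}
\langle n_i^s\rangle_\tau\le C_s\epsilon^{-s}\qquad(\tau\le1/\epsilon).\label{moments}
\end{equation}
This applies to $H$, to $H_0+K$, and to their versions with hops only inside $X$.

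In each of these four models, multiply every bond term touching $X$ by the projector onto at most $\epsilon^{-2}$ bosons on its two sites. Truncate $A$ in the same way. By Eq.~(\ref{moments}) and Markov's inequality, the discarded terms applied to the untruncated state have norm smaller than any power of $\epsilon$. By Duhamel's formula, the same is true of the change in the coherence.

The truncated terms have norm at most $J=C\epsilon^{-2}$. For such nearest-neighbor terms and arbitrary on-site terms, the Lieb-Robinson bound\cite{LR} states that
\[
\|[O(\tau),O']\|\le C\|O\|\|O'\|e^{CJ\tau-R}.
\]
Here $O$ and $O'$ are two-site operators, even in the fermions, at distance $R$. By Duhamel's formula, removing the at most four bonds that leave $X$ costs at most $C\tau\epsilon^{-4}\exp(C\epsilon^{-3}-\epsilon^{-4})$. This proves the claim.

From now on we regard $X$ as a single chain of length $L'\le5\epsilon^{-4}$, in which at most one bond carries no hopping. Lemmas 1 and 2 are unaffected. Equation (\ref{tails}) also remains valid, since each run of $\ell$ bonds contains $\lfloor\ell/2\rfloor$ consecutive bonds of the original chain.

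\medskip\emph{Step 2: Survival of the barriers.} Let $\Phi_I$ be the number of barriers in a run $I$ of $\ell$ bonds, and define the diagonal operator
\begin{equation}
F=\sum_je^{h_j-\ell}+\sum_Ie^{-\Phi_I}.
\end{equation}
It commutes with $H_0$ and $K$. We take $\ell=\lceil C_1\ln(1/\epsilon)\rceil$. Since $\Phi_I\ge Z_I$, Eq.~(\ref{tails}) gives $\langle F\rangle_0\le\epsilon^{40}$ for a large enough constant $C_1$.

Call a configuration \emph{regular} if $F<1$. All its heights are then below $\ell$, and every run of $\ell$ bonds contains a barrier. Lemma 1(ii) has two consequences. First, any hop changes each summand of $F$ by a factor between $1/\kappa$ and $\kappa=e^{5\Gamma}$. Second, a hop from a regular configuration changes only summands whose site or run lies entirely within distance $3\ell$ of the hop.

To avoid irregular configurations we cut $F$ off. Let $\gamma(u)=2u-u^2$ for $u\le1$ and $\gamma(u)=1$ for $u\ge1$, and put $g=\gamma(\kappa^5F)$. Both $\gamma$ and $\gamma'$ have Lipschitz constant 2 on $u\ge0$. We claim that in any state
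\begin{equation}
|\langle[S,g]\rangle|\le C\epsilon\ell^2\langle g\rangle,\quad
|\langle[V,[S,g]]\rangle|\le C\epsilon\ell^4\langle g\rangle.\label{key}
\end{equation}

By Eq.~(\ref{schur}), it suffices to bound the column sums at a fixed $\eta$. If $F(\eta)\ge\kappa^{-3}$, then $g=1$ on all configurations within two hops of $\eta$, and both columns vanish. Otherwise all these configurations are regular, the hop amplitudes between them are $O(\ell)$, and $F(\eta)\le g(\eta)$.

Write $V=\sum_aV_a$ and $S=\sum_aS_a$, where $a$ specifies the bond, direction and species of a hop. Let $F_a$ be the total of the summands of $F(\eta)$ within distance $3\ell$ of $a$. Then
\begin{equation}
\sum_aF_a\le C\ell F(\eta).
\end{equation}
Applied to $\eta$, or to a configuration one hop away, the hop $a$ changes $F$ and $g$ by at most $CF_a$. The column sum of $[S,g]$ is thus at most $C\epsilon\ell\sum_aF_a$, which proves the first inequality.

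For the second, consider $[V_{a'},[S_a,g]]$. Each $a$ has $O(\ell)$ partners $a'$ within distance $7\ell$, and each such pair contributes at most $C\epsilon\ell^2F_a$. Their total is at most $C\epsilon\ell^4F(\eta)$.

For a more distant pair, $V_{a'}$ and $S_a$ commute. The matrix element is the product of their amplitudes and
\begin{equation}
g(\eta^{aa'})-g(\eta^a)-g(\eta^{a'})+g(\eta),\label{mixed}
\end{equation}
where superscripts indicate the hops performed. The two hops change disjoint sets of summands, so their increments of $F$ add. Since $\gamma'$ is Lipschitz, expression (\ref{mixed}) is at most $CF_aF_{a'}$ in modulus. The distant pairs therefore contribute at most $C\epsilon\ell^4F(\eta)^2$. As $F(\eta)<1$, this proves Eq.~(\ref{key}).

Because $g$ commutes with $H_0$ and $K$,
\begin{equation}
\frac d{d\tau'}\langle g-[S,g]\rangle_{\tau'}=-i\langle[V,[S,g]]\rangle_{\tau'} .
\end{equation}
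For small $\epsilon$, the expectation on the left lies between $\langle g\rangle/2$ and $3\langle g\rangle/2$. Gronwall's inequality and $\delta\le1$ now give
\begin{equation}
\langle g\rangle_{\tau'}\le3e^{C\epsilon\ell^4\tau}\langle g\rangle_0\le C\epsilon^{40}\qquad(\tau'\le\tau).\label{survive}
\end{equation}
Thus, under the exact evolution, every run of $\ell$ bonds still contains a barrier with overwhelming probability.

\medskip\emph{Step 3: The error terms.} Let $P$ project onto $F<\kappa^{-5}$. Then $P^\perp=1-P\le g$. The operators $O_1$ and $O_2$ conserve the number $N'$ of bosons in $X$, and their norms at fixed $N'$ are at most $C(N'+L')^3$. The moment $\langle(N'+L')^6\rangle$ is constant in time and at most $C\epsilon^{-24}$. The Cauchy-Schwarz inequality and Eq.~(\ref{survive}) yield
\begin{equation}
|\langle O_i-PO_iP\rangle_{\tau'}|\le C\epsilon^{-12}\epsilon^{20},\qquad i=1,2.
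\end{equation}

In each product contained in $PO_iP$, at most two hops act before $B$. Hence $B$ acts only on regular configurations, and Lemma 2 lets us replace it by $B_Y$. The commutators then eliminate every bond term farther than two bonds from $Y$.

There remain $O(\ell^2)$ products. Each contains $B_Y$, one bond term of $S$, and at most one bond term of $K$ or $V-K$. Along such a product all heights stay below $\ell+C$, because $K_Y$ only permutes heights while $A_0$ and each hop raise them by at most $\Gamma$. Each product therefore has norm at most $C\epsilon\ell^3$ on the range of $P$. We obtain $|\langle O_i\rangle_{\tau'}|\le C\epsilon\ell^5$. Integrating Eq.~(\ref{identity}) proves Theorem 1. $\square$

\subsection{Proof of Theorem 2}
We return to the full chain and put $D=B(\tau)-A_0(\tau)$, so that $\bar n(G^K-G^0)=\langle D\rangle_0$. Let $\mu_x(\eta)$ be the largest value of $n_x$ that can be reached from $\eta$ by resonant hops. This diagonal operator commutes with $K$, and $n_x\le\mu_x$. Heights cannot cross a cliff, so
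\[
(\mu_x-\bar n)_+\le2\Gamma+\sum_j|n_j-\bar n|\,\chi_j ,
\]
where $\chi_j=1$ if no cliff separates $j$ from $x$ and $\chi_j=0$ otherwise. We have $\langle(n_j-\bar n)^4\rangle_0\le\bar n+3\bar n^2$, and Eq.~(\ref{tails}) gives $\langle\chi_j\rangle_0\le Ce^{-c|j-x|}$. Applying the Cauchy-Schwarz inequality to each term gives
\begin{equation}
\|(\mu_x-\bar n)_+\Psi\|\le C\sqrt{\bar n},\label{mu}
\end{equation}
with $C$ independent of $n_+$.

(a) Let $P$ now project onto the configurations that satisfy the hypothesis of Lemma 2 and have $n_j\le\ell$ throughout $Y$. By Eq.~(\ref{tails}), $\langle P^\perp\rangle_0\le C\ell e^{-c\ell}$. Moreover,
\[
\|D^\dag\Psi\|\le2\|(\mu_x+\mu_y)\Psi\|\le C.
\]
We can thus fix $\ell$, independently of $L$ and $\tau$, so that $|\langle DP^\perp\rangle_0|\le\bar n\theta/2$.

On the range of $P$ we may replace $K$ by $K_Y$ in $D$. The set $Y$ consists of one or two intervals with at most $12\ell+2$ sites in all. It holds at most $\ell(12\ell+2)$ bosons, and this number is conserved by $K_Y$ and $A_0$. The eigenvalues of $K_Y$ in all such sectors form a finite set $\Sigma$, independent of $\epsilon$, $L$, $x$ and $y$. Hence
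\begin{equation}
\|DP\|\le C\ell^2\max_{E\in\Sigma}|e^{iE\tau}-1| .
\end{equation}
The right side is a Lipschitz, quasiperiodic function that vanishes at $\tau=0$. By Bohr's almost periodicity\cite{Bohr}, it falls below $n_-\theta/4$ somewhere in every sufficiently long interval. It then stays below $n_-\theta/2$ for a fixed positive time. This proves (a).

(b) Let $P$ project onto the configurations in which all bonds touching $x$ or $y$ are cliffs. These bonds are walls both before and after $A_0$ or $A_0^\dag$ acts. Their terms in $K$ are therefore inactive, and the rest of $K$ commutes with $A_0$. Thus $DP=D^\dag P=0$, and $\langle D\rangle_0=\langle P^\perp DP^\perp\rangle_0$. Using $|\langle A\rangle|\le\langle n_x+n_y\rangle/2$ and Eq.~(\ref{mu}), we find
\[
|\langle D\rangle_0|\le\langle P^\perp(\mu_x+\mu_y)\rangle_0\le2\bar n\langle P^\perp\rangle_0+C\sqrt{\bar n}.
\]
Given $n_j+n_{j+1}=s$, the variable $n_j$ is binomial with parameter $1/2$, and takes no value with probability above $(s+1)^{-1/2}$. Since $\langle(s+1)^{-1}\rangle_0\le1/(2\bar n)$, a bond fails to be a cliff with probability at most $C\bar n^{-1/2}$. Hence $\langle P^\perp\rangle_0\le C\bar n^{-1/2}$. No constant here depends on $n_+$, so taking $n_-=1$ proves (b). $\square$
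\medskip

Theorems 1 and 2(a) need no property of the initial state beyond Eq.~(\ref{tails}). They hold for every state obeying those two bounds, including correlated Bose-Fermi states, with $G^0=\langle A_0\rangle_0/\bar n$.

\subsection{The double well and optimality}
Take $L=2$ and $N=2\nu$, with one impurity in the symmetric orbital. Write
\[
e^{-iK\tau}|\Psi\rangle=2^{-N/2}\sum_n\tbinom Nn^{1/2}|n,N-n\rangle|\phi_n\rangle .
\]
At the revival times $\tau_k=k\pi/U_{BB}$, Eq.~(\ref{A0}) gives
\begin{equation}
G^K=(-1)^k\sum_nw_n\langle\phi_{n+1}|e^{i\pi kr(m_1-m_2)}|\phi_n\rangle,\label{dimer}
\end{equation}
where $w_n=2^{1-N}\binom{N-1}n$.

If $r$ is not an odd integer, the only resonant hop is that of the fermion at $n=\nu$. Then $\phi_\nu=e^{it_F\tau}\phi$, and all other $\phi_n$ equal $\phi$. Since $w_{\nu-1}=w_\nu$,
\begin{equation}
G^K=(-1)^k\cos(\pi kr)\Big[1-4w_\nu\sin^2\frac{t_F\tau_k}2\Big].\label{generic}
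\end{equation}
As $w_\nu\sim(\pi\bar n)^{-1/2}$, the exponent in Theorem 2(b) is optimal.

Next let $r=1$ and $t_B=t_F=1$, as in Ref.~[\onlinecite{Lu}]. Label the configurations by $n_1$ and the site of the fermion. The resonant hops form the path
\[
(\nu-1;1)\leftrightarrow(\nu;1)\leftrightarrow(\nu;2)\leftrightarrow(\nu+1;2).
\]
The outer links have amplitude $-\sqrt{\nu(\nu+1)}$, and the middle one has amplitude $-1$. On this path the initial state is proportional to $(\sqrt\nu,\sqrt{\nu+1},\sqrt{\nu+1},\sqrt\nu)$, which is an eigenvector with eigenvalue $-(\nu+1)$. Equation (\ref{dimer}) becomes
\begin{equation}
G^K=1-2(w_{\nu-2}+w_\nu)\sin^2\frac{(\nu+1)\tau_k}2 .
\end{equation}
For $N=10$ the peak heights are $1-\frac{105}{128}\sin^23\tau_k$, up to the error $O(\epsilon(1+\tau_k))$ of Eq.~(\ref{crude}). They fall to $23/128$ and then recover. Without the impurity, $K=0$ and they remain at 1. An impurity at integer ratio is thus invisible only in the earliest revivals and near the recurrences.

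Finally, take $L=N=2$ and $t_B=1$ with no impurity. Then $G^K=\cos U_{BB}\tau$, whereas the exact two-level dynamics gives
\[
G=\frac{16+U_{BB}^2\cos\Omega\tau}{\Omega^2},\qquad\Omega=\sqrt{U_{BB}^2+16}.
\]
Since $\Omega-U_{BB}\simeq8\epsilon$, the two differ by order one at $\tau\sim1/\epsilon$. The error and the time window in Theorem 1 are therefore optimal up to the logarithm.

\section{Unpolarized fermionic impurities}
We now give the fermions two spin states, both with hopping $t_F$. We set $m_j=m_{j\uparrow}+m_{j\downarrow}$ and add $U_{FF}\sum_jm_{j\uparrow}m_{j\downarrow}$ to $H_0$. Let $q=U_{FF}/U_{BF}$, and allow all constants to depend on $q$. Equations (\ref{A0})--(\ref{dB}) are unchanged, so $G^0$ does not depend on $U_{FF}$. Equation (\ref{dF}) is replaced, for spin $\sigma$, by
\begin{equation}
\Delta_F=U_{BF}[\,n_i-n_j+q(m_{i,-\sigma}-m_{j,-\sigma})\,].\label{dF2}
\end{equation}
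Nonzero energy changes are still at least $c/\epsilon$ in modulus, so Eq.~(\ref{crude}) holds for all couplings.

\medskip\noindent\textbf{Theorem 3.} \emph{Theorems 1 and 2 hold for unpolarized impurities if $q\notin\mathbb Z$, or $q=r$, or $2r\notin\mathbb Z$.}

\emph{Proof.} It suffices to verify (E). Put $\Gamma=\max(1,|r|,|q|)$.

In the first two cases keep $h_j=n_j+rm_j$. Resonant boson hops exchange heights as before. If $q\notin\mathbb Z$, a resonant fermion hop needs $m_{i,-\sigma}=m_{j,-\sigma}$ and $n_i=n_j$. If $q=r$, it needs $n_i+rm_{i,-\sigma}=n_j+rm_{j,-\sigma}$. Either way $h_j=h_i+r$, and the hop exchanges the heights.

If $2r\notin\mathbb Z$, use $h_j=n_j$ instead. Since $|m_i-m_j|\le2$, a resonant boson hop needs $m_i=m_j$ and $n_j=n_i+1$, so it exchanges the heights. A resonant fermion hop needs $|n_i-n_j|\le|q|$ and leaves them unchanged. With either choice of heights, the proofs in Sec.~III apply as written. $\square$
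\medskip

Although $G^0$ is independent of $U_{FF}$, the envelope is not. Take the double well with $N=2\nu$, integer $r$, and one fermion of each spin in the symmetric orbital. Both $n_1-n_2$ and $m_1-m_2$ are even, so no boson hop is resonant. By Eq.~(\ref{dF2}), a fermion hop is resonant only when $n_1-n_2=\pm q$.

If $q$ is not an even integer, then $K=0$. If $q=0$, the fermions hop freely at $n=\nu$, and $\phi_\nu=e^{2it_F\tau}\phi$. Equation (\ref{dimer}) gives
\begin{equation}
|G^K(\tau_k)|=\begin{cases}1,&q\notin2\mathbb Z,\\ |1-4w_\nu\sin^2t_F\tau_k|,&q=0.\end{cases}
\end{equation}
Reference [\onlinecite{Lu}] compared $U_{FF}/U_{BB}=0$, $1/2$ and $1$ at $N=10$ and $r=1$. As $\epsilon\to0$, the peaks stay at 1 in the last two cases. For $U_{FF}=0$ they fall to $1/64$ at $t_F\tau=\pi/2$. The independence of $U_{FF}$ is therefore a short-time property.

\section{summary}
We have extended the theory of impurity-modulated revivals from zero to finite tunneling, and from two sites to chains of any length. The resonant hops describe the coherence for times up to $U_{BB}/t^2$, apart from logarithms. During this time the zero-tunneling pattern keeps recurring, and the deviations from it have the sharp order $\bar n^{-1/2}$. For a few bosons these deviations are large and depend on both $U_{BF}$ and $U_{FF}$.

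The results are asymptotic in $t/U_{BB}$, and the constants have not been optimized. Near unit filling, cliffs are rare and our values of $C$ and $T$ are very large, so there is no conflict with the initial relaxation seen in Ref.~[\onlinecite{Kollath}]. We have not treated long unpolarized chains with $2r\in\mathbb Z$, $q\in\mathbb Z$ and $q\ne r$. Nor have we treated higher dimensions, where resonances can spread already at first order\cite{DRH}.

\end{document}
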